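\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\X}{{\bf X}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\In}{\mathrm{In}}

\begin{document}
\title{Colouring the hyperplanes of CAT(0) square complexes via their fathers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize {\bf Abstract.} Let $\X$ be a 2-dimensional CAT(0) cube complex of maximum degree $\Delta$ in which no vertex link contains a 5-cycle. Chepoi and Hagen proved that the contact graph of $\X$ has chromatic number $O(\Delta^{26})$. We give a short elementary proof, with the bound $\Delta^2$. It also embeds $\X$ isometrically in a product of at most $\Delta$ trees, using at most two trees more than the optimum, and gives a nice labelling of the associated event structures. Finally, we shorten their construction of a complex of bounded degree that embeds isometrically in no finite product of trees.}

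\section{Introduction}

The combinatorial study of CAT(0) cube complexes starts from Gromov's link condition \cite{Gromov} and Sageev's hyperplanes \cite{Sageev}. The same objects occur in graph theory, where their 1-skeleta are known as median graphs \cite{ChepoiMedian,Roller}, and in concurrency theory, where they are the domains of event structures \cite{BC}.

Write $\tau(\X)$ for the least number of trees whose Cartesian product contains an isometric copy of the 1-skeleton $G(\X)$ of a CAT(0) cube complex $\X$. This number is the chromatic number of the \emph{crossing graph} $\Gamma_\#(\X)$, which records the pairs of hyperplanes that cross. The larger \emph{contact graph} $\Gamma(\X)$, introduced by Hagen \cite{Hagen}, records the pairs whose carriers meet. Chepoi and Hagen \cite{CH} considered three questions about these objects. The first is due to Chepoi, Haglund, Niblo and Sageev, and the second to Rozoy and Thiagarajan \cite{RT}.

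\medskip\noindent{\bf Question 1.} {\it Is $\tau(\X)$ bounded in terms of the maximum degree of $\X$?}

\medskip\noindent{\bf Question 2.} {\it Do finitely many labels suffice for a nice labelling of an event structure of finite degree?}

\medskip\noindent{\bf Question 3.} {\it Is $\chi(\Gamma(\X))$ bounded in terms of the maximum degree of $\X$?}

\medskip
In general the answers are negative \cite{ChepoiNice,CH}. Theorem~1 of \cite{CH} asserted positive answers in dimension 2, but examples of Davies and Petyt \cite{DP} show that this statement is false without a further hypothesis. In its corrected form \cite{CHcorr}, the theorem assumes that no vertex link contains a 5-cycle, and it gives $M\Delta^{26}$ colours or trees for an absolute constant $M$. Our main result is the corrected theorem, with the same hypotheses and better bounds.

\begin{theorem}\label{thm:main}
Let $\X$ be a CAT(0) cube complex of dimension at most $2$ whose vertices have degree at most $\Delta$. Suppose that no vertex link contains a $5$-cycle or, equivalently, that $\Gamma_\#(\X)$ contains no $5$-cycle. Let $\kappa$ be the largest chromatic number of a vertex link, and put $k=\min\{\Delta,\kappa+2\}$. Then:
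\begin{enumerate}
\item $\chi(\Gamma_\#(\X))\le k$ and $\chi(\Gamma(\X))\le k\Delta\le\Delta^2$;
\item $G(\X)$ embeds isometrically in a Cartesian product of at most $k\le\Delta$ trees;
\item an event structure of degree $\Delta_0$ with domain $G(\X)$ has a nice labelling with at most $(\Delta_0+2)^2$ labels.
\end{enumerate}
\end{theorem}

Links are subgraphs of the crossing graph, so the theorem gives $\kappa\le\tau(\X)\le\kappa+2$.

The proof colours the hyperplanes in order of their distance from a base vertex. When we reach a hyperplane $H$, it may already have arbitrarily many coloured neighbours. We show that, apart from the fewer than $\Delta$ that occur at the vertex of its carrier nearest to the base, they all cross one earlier hyperplane, the \emph{father} of $H$. In the crossing graph, $H$ can then simply take the colour of its father. One greedy colouring takes care of the remaining contacts. The whole argument is in Sections~\ref{sec:fathers}, \ref{sec:crossing} and~\ref{sec:contact}, and it uses only the standard facts listed in Section~\ref{sec:facts}.

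For completeness, we also give a short proof of the second principal result of \cite{CH}, where the degree bound was $72$.

\begin{theorem}\label{thm:example}
For every $n$ there is a finite CAT(0) cube complex $\X_n$, of dimension at most $5$ and degree at most $8$, with $\tau(\X_n)>n$. There is an infinite CAT(0) cube complex $\X$, with the same bounds on dimension and degree, for which $\tau(\X)$ is infinite.
\end{theorem}

\section{Related results}

The only earlier proof that we know of a bound as in Theorem~\ref{thm:main} is that of Chepoi and Hagen \cite{CH,CHcorr}. They grade the contact graph by the distance to a base hyperplane and use disc diagrams to show that clusters in its spheres have diameter at most 5. They then colour balls of radius 5 recursively, distributing the edges among six subgraphs. We use none of their lemmas, but three of their ideas reappear here: giving each hyperplane a father whose colour is passed on, considering hyperplanes that touch a given one and separate it from the base, and excluding a bad configuration by finding a 5-cycle in it. Our fathers are defined differently from theirs and are closer to their \emph{separating osculators}.

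Several other positive results are known. Bandelt, Chepoi and Eppstein showed that a 2-dimensional complex embeds in a product of two trees exactly when its links are bipartite \cite{BCE}, and that five trees suffice for squaregraphs \cite{BCEsquare}. The inequality $\tau(\X)\le\kappa+2$ is a local-to-global statement of the same kind as the first of these. Haglund \cite{Haglund}, and Sageev in unpublished work, answered Question~1 for hyperbolic complexes. Question~2 has a positive answer in degree 2 \cite{ABCR} and for tree-like event structures of degree 3 \cite{Santocanale}. Processing events in order of height, as we do, is a feature of Santocanale's proof. Wright \cite{Wright}, for a different purpose, also colours hyperplanes recursively from the colours of their predecessors with respect to a base vertex.

The negative results begin with Burling's families of boxes \cite{Burling}. Chepoi \cite{ChepoiNice} lifted these boxes to a cube complex to answer Question~2, and Theorem~\ref{thm:example} was deduced in \cite{CH} by recubulating that complex. Our construction performs the two steps at once. Davies and Petyt \cite{DP} obtain stronger examples, of dimension 2 and degree 5.

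\section{Preliminaries}

\subsection{CAT(0) cube complexes and hyperplanes}\label{sec:facts}
We work in the graph $G(\X)$, with its path metric $d$. It is a \emph{median graph}: for any three vertices there is a unique vertex, their \emph{median}, that lies on a geodesic between each two of them. Conversely, filling in the cubes of a median graph gives a CAT(0) cube complex \cite{ChepoiMedian,Roller}.

We identify a \emph{hyperplane} with a class of the equivalence relation on edges generated by being opposite in a square, and call the edges of the class \emph{dual} to the hyperplane. Two hyperplanes \emph{cross} if they are dual to consecutive sides of a square. The \emph{carrier} $N(H)$ is the subgraph induced by the ends of the edges dual to $H$. A subgraph is \emph{convex} if it contains every geodesic between two of its vertices. The following facts are standard; see \cite{Mulder,Sageev}, or the summary in \cite[Section 2]{Genevois}.

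\begin{itemize}
\item[(F1)] Deleting the edges dual to a hyperplane leaves two components, its \emph{halfspaces}, and each deleted edge joins them. A path is a geodesic if and only if its edges are dual to distinct hyperplanes. Thus $d(x,y)$ counts the hyperplanes separating $x$ from $y$.
\item[(F2)] Distinct edges at a vertex are dual to distinct hyperplanes. They span a square if and only if these hyperplanes cross.
\item[(F3)] Carriers are convex. If $x\in N(H)$ and the edge $xy$ is dual to $A$, then $y\in N(H)$ if and only if $A$ equals or crosses $H$.
\item[(F4)] For each vertex $x$, a nonempty convex subgraph $C$ has a vertex $p$, the \emph{gate} of $x$, with $d(x,y)=d(x,p)+d(p,y)$ for all $y\in C$. Thus $d(x,C)$ counts the hyperplanes separating $x$ from $C$.
\item[(F5)] If two distinct neighbours $y,z$ of $x$ are both closer than $x$ to some vertex, then $xy$ and $xz$ span a square.
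\item[(F6)] If $n$ hyperplanes cross pairwise, then $\X$ contains an $n$-cube.
\end{itemize}

\subsection{Contact and crossing graphs}
Two distinct hyperplanes \emph{contact} if their carriers share a vertex. The graphs $\Gamma_\#(\X)\subseteq\Gamma(\X)$ have the hyperplanes as vertices, and the crossing pairs and the contacting pairs, respectively, as edges.

Suppose that $\dim\X\le 2$. By (F2), the link $\Lk(v)$ of a vertex $v$ is the subgraph of $\Gamma_\#(\X)$ induced by the hyperplanes whose carriers contain $v$, and it has $\deg(v)$ vertices. By (F6), $\Gamma_\#(\X)$ has no triangle. Since a closed walk of odd length contains an odd cycle, \emph{every closed walk of length $5$ in $\Gamma_\#(\X)$ is a $5$-cycle}.

\subsection{Event structures and nice labellings}\label{sec:events}
An \emph{event structure} is a poset of events, each with finitely many predecessors, together with a symmetric irreflexive \emph{conflict} relation that is inherited by larger events. A \emph{configuration} is a finite, downward closed, conflict-free set of events. Two distinct events $e,e'$ are \emph{independent} if some configuration $C$ contains neither of them and both $C\cup\{e\}$ and $C\cup\{e'\}$ are configurations. (Equivalently, they are concurrent or in minimal conflict.) The \emph{degree} is the largest number of pairwise independent events. A labelling of the events is \emph{nice} if independent events get different labels.

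The \emph{domain} is the graph on the configurations with edges $\{C,C\cup\{e\}\}$. It is a median graph whose hyperplanes correspond bijectively to the events, the edge $\{C,C\cup\{e\}\}$ being dual to $e$; see \cite{BC,ChepoiNice}.

\section{Roots, fathers and orphans}\label{sec:fathers}

In this section and the next, $\X$ has dimension at most 2 and degree at most $\Delta$, and no link contains a 5-cycle. Fix a base vertex $\alpha$.

An edge $uv$ is \emph{incoming at $v$} if $d(\alpha,u)<d(\alpha,v)$, that is, if its hyperplane separates $\alpha$ from $v$. Let $\In(v)$ be the set of hyperplanes dual to the edges incoming at $v$. By (F5) its members cross pairwise, so $|\In(v)|\le2$.

\begin{definition}[Root, height, father]
The \emph{root} $r(H)$ of a hyperplane $H$ is the gate of $\alpha$ in $N(H)$, and its \emph{height} is $h(H)=d(\alpha,r(H))$. A \emph{father} of $H$ is a hyperplane $B\in\In(r(H))$ such that $H$ and $B$ have a common neighbour in $\Lk(r(H))$. A hyperplane with no father is an \emph{orphan}.
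\end{definition}

The members of $\In(v)$ have height less than $d(\alpha,v)$. In particular, a father of $H$ has smaller height than $H$.

Let $v\in N(H)$. If $v\ne r(H)$, then a geodesic from $r(H)$ to $v$ lies in $N(H)$, and by (F4) its last edge is incoming at $v$. If $v=r(H)$, then no edge of $N(H)$ is incoming at $v$. With (F3), this gives
\begin{equation}\label{eq:root}
v\ne r(H)\iff H\text{ equals or crosses a member of }\In(v).
\end{equation}

\begin{lemma}[Earlier neighbours]\label{lem:key}
Let $H$ and $K$ be contacting hyperplanes with $h(K)\le h(H)$. Then $K$ crosses a father of $H$ in each of the following cases:
\begin{enumerate}
\item[(a)] $r(H)\notin N(K)$;
\item[(b)] $K$ crosses $H$ and $r(K)\ne r(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=r(H)$. We begin with (a).

\smallskip
\textbf{The hyperplane $B$:} Let $x$ be a vertex of $N(H)\cap N(K)$ nearest to $\alpha$. Since $x\ne v$, we have $d(\alpha,x)>h(H)\ge h(K)$. So $x$ is the root of neither hyperplane, and there are edges $yx$ of $N(H)$ and $zx$ of $N(K)$ that are incoming at $x$. The choice of $x$ gives $y\notin N(K)$ and $z\notin N(H)$; in particular $y\neq z$. Let $B$ be the hyperplane dual to $zx$.

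By (F5), $yx$ and $zx$ span a square, so $y\in N(B)$ and therefore $B\ne K$. Now apply (F3) twice. Since $z\in N(K)$, the hyperplane $B$ crosses $K$. Since $z\notin N(H)$, it neither equals nor crosses $H$.

\smallskip
\textbf{$B$ is a father of $H$:} By (F4) there is a geodesic from $\alpha$ to $x$ through $v$. Its part $P$ from $v$ to $x$ lies in $N(H)$, so no edge of $P$ is dual to $B$. But $B$ separates $\alpha$ from $x$, so the geodesic has an edge dual to $B$ before it reaches $v$. Hence $B$ separates $\alpha$ from $v$. The part of the geodesic from that edge to $x$ has both ends in $N(B)$, so by convexity $P\subseteq N(B)$. In particular $v\in N(B)$, and so $B\in\In(v)$.

Let $A\in\Lk(v)$ be dual to the first edge of $P$. This edge lies in $N(H)\cap N(B)$, so $A$ equals or crosses each of $H$ and $B$. As $B$ neither equals nor crosses $H$, the hyperplane $A$ crosses both. Thus $B$ is a father of $H$, which proves (a).

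\smallskip
\textbf{Case (b):} By (a) we may assume that $v\in N(K)$. By \eqref{eq:root}, $K$ equals or crosses some $B\in\In(v)$, while $H$ does not cross $B$. So $K\ne B$, and $K$ is a common neighbour of $H$ and $B$ in $\Lk(v)$. Hence $B$ is a father of $H$, and $K$ crosses it.
\end{proof}

The hypothesis on 5-cycles enters only through the next lemma.

\begin{lemma}[Fathers]\label{lem:fathers}
Each hyperplane has at most one father. If two crossing hyperplanes have the same root and both have fathers, then their fathers cross.
\end{lemma}

\begin{proof}
Let $H,H'$ have root $v$ and fathers $B,B'$, so that $\Lk(v)$ contains walks $H,A,B$ and $H',A',B'$. Both $B$ and $B'$ lie in $\In(v)$, so they are equal or cross. If $H=H'$ and $B$ crosses $B'$, then $H,A,B,B',A',H$ is a closed walk of length 5 in $\Lk(v)$. If $H$ crosses $H'$ and $B=B'$, then $H,A,B,A',H',H$ is such a walk. Neither can occur.
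\end{proof}

We write $f(H)$ for the father of $H$ when it exists.

\section{Proof of Theorem 1}

\subsection{Colouring the crossing graph $\Gamma_\#(\X)$}\label{sec:crossing}

\begin{proposition}\label{prop:crossing}
The graph $\Gamma_\#(\X)$ has a proper colouring $c$ with colours in $\{1,\dots,k\}$ such that $c(H)=c(f(H))$ whenever $H$ has a father.
\end{proposition}

\begin{proof}
\textbf{Colouring:} We define $c$ by induction on the height. Let $v$ be a vertex, and suppose that all hyperplanes of height less than $d(\alpha,v)$ are coloured. These include the members of $\In(v)$. Colour the hyperplanes with root $v$ as follows.
\begin{itemize}
\item A hyperplane with a father takes the colour of its father.
\item The orphans receive a proper colouring by colours that do not appear on $\In(v)$.
\end{itemize}
The second step is possible. At least $k-|\In(v)|$ colours are available, and the orphans with root $v$ lie in $\Lk(v)\setminus\In(v)$. This graph can be coloured with $\Delta-|\In(v)|$ colours, one for each vertex, and also with $\kappa\le\kappa+2-|\In(v)|$ colours.

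\smallskip
\textbf{Correctness:} Suppose that two crossing hyperplanes $H,K$ have the same colour. Choose them with $h(H)+h(K)$ minimal, and let $h(K)\le h(H)$.

If $r(K)\ne r(H)$, then $K$ crosses $f(H)$ by Lemma~\ref{lem:key}(b), and the pair $f(H),K$ contradicts minimality. So $H$ and $K$ have the same root $v$. They are not both orphans, since the orphans at $v$ are properly coloured. Nor is exactly one of them an orphan, since the colour of the other would appear on $\In(v)$. So both have fathers. These cross by Lemma~\ref{lem:fathers}, and the pair $f(H),f(K)$ contradicts minimality.
\end{proof}

\subsection{Colouring the contact graph $\Gamma(\X)$}\label{sec:contact}
There are finitely many hyperplanes of each height, so we can list the hyperplanes in order of non-decreasing height. Going through the list, choose $c'(H)\in\{1,\dots,\Delta\}$ different from $c'(K)$ for every earlier $K$ with $r(H)\in N(K)$. There are at most $\Delta-1$ such $K$.

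Let $K$ contact $H$ and precede it in the list. If $r(H)\in N(K)$, then $c'(K)\ne c'(H)$. Otherwise $K$ crosses $f(H)$ by Lemma~\ref{lem:key}(a), so
\[c(K)\ne c(f(H))=c(H).\]
Hence $H\mapsto(c(H),c'(H))$ is a proper colouring of $\Gamma(\X)$ with at most $k\Delta$ colours. This proves assertion (1).

\subsection{Embeddings in products of trees}
Assertion (2) follows from Proposition~\ref{prop:crossing} and a well-known equality (see \cite{BvdV,BCE}), whose proof we recall.

\begin{lemma}\label{lem:trees}
Every CAT(0) cube complex ${\bf Y}$ satisfies $\tau({\bf Y})=\chi(\Gamma_\#({\bf Y}))$.
\end{lemma}

\begin{proof}
Fix a base vertex and a proper colouring of $\Gamma_\#({\bf Y})$ with $t$ colours. Let $\pi_i(x)$ be the set of hyperplanes of colour $i$ that separate $x$ from the base vertex. Let $T_i$ be the connected graph whose vertices are the sets $\pi_i(x)$ and whose edges are the images of the edges dual to hyperplanes of colour $i$.

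If $H$ has colour $i$, then no hyperplane crossing $H$ has colour $i$. So two opposite sides of a square that are dual to $H$ have the same image, and exactly one edge of $T_i$ adds or removes $H$. A closed walk must use that edge an even number of times. Hence $T_i$ is a tree. Each edge of $T_i$ changes a set by one element, so projecting a geodesic shows that $d(\pi_i(x),\pi_i(y))$ is the number of hyperplanes of colour $i$ separating $x$ from $y$. By (F1), $(\pi_1,\dots,\pi_t)$ is an isometric embedding.

Conversely, in a product of trees, opposite sides of a 4-cycle move in the same factor and consecutive sides move in different factors. Given an isometric embedding in a product of $t$ trees, we therefore colour $\Gamma_\#({\bf Y})$ properly by assigning to each hyperplane the factor in which its edges move.
\end{proof}

\subsection{The nice labelling problem}
Let $G(\X)$ be the domain of an event structure of degree $\Delta_0$, and take $\alpha=\emptyset$. At a configuration $C$, at most two edges are incoming. The other edges add pairwise independent events to $C$, so there are at most $\Delta_0$ of them. Thus we may take $\Delta=\Delta_0+2$. Independent events correspond to contacting hyperplanes, so the colouring of $\Gamma(\X)$ is a nice labelling. This proves assertion (3).

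\subsection{The two forms of the hypothesis}
So far we have used only the hypothesis on links, which follows at once from the one on $\Gamma_\#(\X)$. The converse is not needed for the bounds, but it is part of the statement. It was proved in \cite{CHcorr} using the combinatorial Gauss--Bonnet theorem; here is a direct argument.

\begin{lemma}
Let ${\bf Y}$ be a CAT(0) cube complex of dimension at most $2$. If $\Gamma_\#({\bf Y})$ contains a $5$-cycle, then so does some vertex link.
\end{lemma}

\begin{proof}
Choose a closed walk $H_0,\dots,H_4,H_0$ in $\Gamma_\#({\bf Y})$ and a vertex $v$ that together minimise $\sum_i d(v,N(H_i))$. If the sum is zero, then the walk is a 5-cycle in $\Lk(v)$. Otherwise, say $v\notin N(H_0)$. Let $vv'$ be the first edge of a shortest path from $v$ to $N(H_0)$, and let $W$ be its hyperplane. By (F4), $N(H_0)$ lies in the halfspace $W^+$ of $W$ that contains $v'$.

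If $H_1$ and $H_4$ both cross $W$, then replacing $H_0$ by $W$ lowers the sum. So, by symmetry, $H_1$ does not cross $W$. Also $H_1\ne W$, because $H_0$ does not cross $W$. As $N(H_1)$ meets $N(H_0)$, it too lies in $W^+$. Hence $N(H_2)$ and $N(H_4)$ both meet $W^+$. Now replace $v$ by $v'$. By (F4), the terms for $H_0$ and $H_1$ each drop by one, those for $H_2$ and $H_4$ do not increase, and that for $H_3$ increases by at most one. This again contradicts minimality.
\end{proof}

\section{Proof of Theorem 2}

We use Burling's theorem \cite{Burling}: for each $n$ there is a finite family of axis-parallel boxes in $\mathbb R^3$ whose intersection graph is triangle-free and has chromatic number greater than $n$. After order-preserving changes of the coordinates, we may regard the boxes as convex subgraphs of the grid $\mathbb Z^3$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $Y$ be $\mathbb Z^3$ or a box in it, and let $(B_i)_{i\in I}$ be boxes in $Y$, no three of which share a vertex. Let $Q$ be the hypercube whose vertices are the finite subsets of $I$. Let $G$ be the subgraph of $Y\times Q$ induced by the pairs $(y,S)$ such that $y\in B_i$ for all $i\in S$.

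\smallskip
\textbf{$G$ is median:} To go from $(y,S)$ to $(y',S')$, remove the elements of $S\setminus S'$, follow a geodesic from $y$ to $y'$, and add the elements of $S'\setminus S$. Boxes are convex, so this geodesic of $Y\times Q$ stays in $G$. Thus $G$ is an isometric subgraph of the median graph $Y\times Q$. It is also closed under medians. Indeed, if $i$ belongs to two of $S_1,S_2,S_3$, then $B_i$ contains two of $y_1,y_2,y_3$, and hence their median. So $G=G(\X)$ for a CAT(0) cube complex $\X$.

\smallskip
\textbf{Degree and crossings:} At any vertex, at most six edges change $y$, two in each coordinate direction, and at most two change $S$. So $\X$ has degree at most 8 and dimension at most 5. Since $B_i$ is connected, the edges from $(y,\emptyset)$ to $(y,\{i\})$, for $y\in B_i$, are dual to a single hyperplane $H_i$. If $i\ne j$ and $y\in B_i\cap B_j$, then $H_i$ and $H_j$ cross in the square formed by the vertices $(y,S)$ with $S\subseteq\{i,j\}$. By Lemma~\ref{lem:trees}, $\tau(\X)$ is at least the chromatic number of the intersection graph of the boxes.

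\smallskip
For $\X_n$, take the $n$th Burling family and a box $Y$ containing it. For the infinite complex, take disjoint translates of all the Burling families in $Y=\mathbb Z^3$.
\end{proof}

Theorem~\ref{thm:main} determines $\tau(\X)$ from the links up to an error of two. We do not know whether this error can be reduced.

\medskip\noindent{\bf Question 4.} {\it Do the hypotheses of Theorem~\ref{thm:main} imply that $\tau(\X)\le\kappa+1$?}

\end{document}
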